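\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{microtype,fullpage}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title{On Trace Zero Non-commutators of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Over a commutative ring $R$, a square matrix of trace $0$ need not be a commutator. Suwama constructed $n\times n$ examples when $R$ has a regular localisation of dimension $m\ge 3$ at a maximal ideal and $2\le n\le (m^2+2m+5)/8$. We give a short proof of this theorem that uses no combinatorics. The proof also removes the upper bound on $n$ and the regularity assumption. In particular, a polynomial ring in three variables over a field admits a trace $0$ non-commutator of every size $n\ge 2$, which answers a question of Suwama.
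\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a commutative ring with identity, and write $[A,B]:=AB-BA$ for $A,B\in\Mat_n(R)$. A matrix of this form is called a commutator, and its trace is $0$. For which $R$ and $n$ is the trace the only obstruction to being a commutator?

There is no other obstruction over a field, by work of Shoda \cite{Shoda} in characteristic $0$ and of Albert and Muckenhoupt \cite{AM57} in general. Laffey and Reams obtained the same conclusion for $\Z$ in \cite{LR94}, and Stasinski obtained it for all principal ideal rings in \cite{Stasinski16}.

In the opposite direction, Lissner found $n\times n$ trace $0$ non-commutators over a polynomial ring in $m$ variables over a field for $2\le n\le\tfrac{m+1}{2}$ in \cite[Theorem 5.4]{Lissner61}. Further $2\times 2$ examples are due to Rosset and Rosset \cite{RR00} and to Mesyan \cite[Proposition 20]{Mesyan06}. The best range of sizes that we know of in the literature is the following main theorem of Suwama.

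\begin{thm}[{\cite[Theorem 3.8]{Suwama}}]\label{thm:suwama}
  Suppose that the localisation of a commutative ring $R$ at some maximal ideal is a regular local ring of dimension $m\ge 3$. If $2\le n\le\tfrac{m^2+2m+5}{8}$, then $\Mat_n(R)$ contains a trace $0$ non-commutator.
\end{thm}

Suwama fills the first row and column of a matrix with $2n-1$ monomials of the same degree, whose exponent vectors have to be far apart. The bound on $n$ comes from a packing of such vectors in a simplex \cite[Theorem 4.10]{Suwama}, and no choice of packing can give all $n$ for a fixed $m$ \cite[Proposition 3.14]{Suwama}. We show that the packing is unnecessary, and prove the following theorem. It contains Theorem~\ref{thm:suwama}, since a regular local ring is Noetherian by definition.

\begin{restatable*}{thm}{main}\label{thm:main}
  Let $R$ be a commutative ring, and let $\fp\subset R$ be a prime ideal for which $R_\fp$ is Noetherian of dimension at least $3$. Then $\Mat_n(R)$ contains a trace $0$ non-commutator for every $n\ge 2$.
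\end{restatable*}

We take three things from the proof of \cite[Theorem 3.3]{Suwama}, which itself builds on Lissner's work: the shape of the matrix, the identity $\tr(A[A,B])=0$, and the use of the $(1,1)$ entry to reach a contradiction. The new step is to keep the diagonal entry $z$ in degree $1$, however large the degree of the other entries is, and to read the trace identity modulo $z$. The other entries then only have to be linearly independent, and two variables already supply as many independent monomials as we like.

The whole proof is in Section~\ref{sec:construction}. It uses only textbook commutative algebra, and no result of \cite{Suwama}. In Section~\ref{sec:consequences}, we record some consequences and answer \cite[Question 3.11]{Suwama}.

\section{Non-commutators in Dimension at Least Three}\label{sec:construction}
We begin with a criterion that holds over any commutative ring.

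\begin{prop}\label{prop:criterion}
  Let $S$ be a commutative ring, $\fm\subset S$ an ideal, $z\in S\setminus\fm^2$ and $n\ge 2$. Let $f_2,\dots,f_n,g_2,\dots,g_n\in S$ be such that, for all $r_j,s_j\in S$,
  \begin{equation}\label{eq:independent}
    \sum_{j=2}^n (r_jf_j+s_jg_j)\in zS\quad\Longrightarrow\quad r_2,\dots,r_n,s_2,\dots,s_n\in\fm.
  \end{equation}
  Then the trace $0$ matrix
  \begin{equation}\label{eq:matrix}
    X:=\begin{pmatrix}
      z & f_2 & \cdots & f_{n-1} & f_n\\
      g_2 & 0 & \cdots & 0 & 0\\
      \vdots & \vdots & \ddots & \vdots & \vdots\\
      g_{n-1} & 0 & \cdots & 0 & 0\\
      g_n & 0 & \cdots & 0 & -z
    \end{pmatrix}
  \end{equation}
  is not a commutator in $\Mat_n(S)$.
\end{prop}
\begin{proof}
  Suppose that $X=AB-BA$ with $A=(a_{ij})$ and $B=(b_{ij})$. The trace is cyclic, so $\tr(AX)=\tr(A\cdot AB)-\tr(AB\cdot A)=0$. Written out, this says that
  \[ (a_{11}-a_{nn})z+\sum_{j=2}^n(a_{j1}f_j+a_{1j}g_j)=0. \]
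  By \eqref{eq:independent}, $a_{j1},a_{1j}\in\fm$ for all $j\ge 2$. In the same way, $\tr(BX)=0$ gives $b_{j1},b_{1j}\in\fm$ for all $j\ge 2$. In the $(1,1)$ entry of $AB-BA$ the terms $a_{11}b_{11}$ and $b_{11}a_{11}$ cancel, so
  \[ z=\sum_{j=2}^n(a_{1j}b_{j1}-b_{1j}a_{j1})\in\fm^2. \]
  This contradicts the choice of $z$.
\end{proof}

\begin{example}\label{ex:polynomial}
  Let $k$ be a field, $S:=k[x,y,z]$ and $\fm:=(x,y,z)$. Take the $f_j$ and $g_j$ to be the $2n-2$ monomials of degree $2n-3$ in $x$ and $y$. To check \eqref{eq:independent}, set $z=0$ and compare the terms of degree $2n-3$: every $r_j$ and $s_j$ has constant term $0$. For $n=2$ and $n=3$, we obtain the non-commutators
  \[ \begin{pmatrix} z & x\\ y & -z\end{pmatrix}
     \quad\text{and}\quad
     \begin{pmatrix} z & x^3 & x^2y\\ xy^2 & 0 & 0\\ y^3 & 0 & -z\end{pmatrix}, \]
  the first of which is the classical example.
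\end{example}

The same monomials work in general. Recall that a \emph{system of parameters} of a Noetherian local ring of dimension $e$ is a list of $e$ elements generating an ideal that is primary to the maximal ideal. Such a list always exists, and the following standard fact replaces the comparison of terms in Example~\ref{ex:polynomial}.

\begin{lemma}[{\cite[Proposition 11.20]{AtMac}}]\label{lem:parameters}
  Let $t_1,\dots,t_e$ be a system of parameters of a Noetherian local ring $T$. If a homogeneous polynomial $F$ with coefficients in $T$ satisfies $F(t_1,\dots,t_e)=0$, then all the coefficients of $F$ lie in the maximal ideal of $T$.
\end{lemma}

We can now prove the main theorem.
\main
\begin{proof}
  Let $S:=R_\fp$, with maximal ideal $\fm\ne 0$. By Nakayama's lemma, we can choose $z\in\fm\setminus\fm^2$. Since $\dim S/zS\ge\dim S-1\ge 2$, we can choose $x,y\in\fm$ whose classes are the first two members of a system of parameters of $S/zS$. After multiplying by units of $S$, we may assume that $x$, $y$ and $z$ come from elements of $R$.

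  Let $f_2,\dots,f_n,g_2,\dots,g_n$ be the $2n-2$ monomials $x^iy^{2n-3-i}$ with $0\le i\le 2n-3$, in any order. Lemma~\ref{lem:parameters}, applied to $T=S/zS$, gives \eqref{eq:independent}. The formula \eqref{eq:matrix} defines a trace $0$ matrix over $R$. By Proposition~\ref{prop:criterion}, its image in $\Mat_n(S)$ is not a commutator, so it is not a commutator in $\Mat_n(R)$ either.
\end{proof}

\begin{remark}
  When $S$ is regular, as in Theorem~\ref{thm:suwama}, one can avoid even Lemma~\ref{lem:parameters}. Choose $z,x,y$ to be part of a minimal generating set of $\fm$. Then $T:=S/zS$ and $T/xT$ are regular local rings, hence domains \cite[Theorems 14.2 and 14.3]{Matsumura}, with $x\ne 0$ in $T$ and $y\ne 0$ in $T/xT$. We claim that a relation $\sum_{i=0}^d r_ix^iy^{d-i}=0$ in $T$ forces every $r_i$ to lie in $(x,y)T$, which gives \eqref{eq:independent}. This is clear for $d=0$. For $d\ge 1$, reducing modulo $x$ shows that $r_0=sx$ for some $s\in T$. Cancelling $x$ leaves
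  \[ (r_1+sy)y^{d-1}+\sum_{i=2}^d r_ix^{i-1}y^{d-i}=0, \]
  and the claim follows by induction on $d$.
\end{remark}

\section{Consequences for Noetherian Rings}\label{sec:consequences}
Theorem~\ref{thm:main} gives a bound on the Krull dimension that does not depend on the size of the matrices. It should be compared with the bounds in \cite[Corollaries 3.4 and 3.9]{Suwama}, which grow with $n$.

\begin{corollary}\label{cor:dimension}
  Let $R$ be a commutative Noetherian ring. If there is a single $n\ge 2$ for which all trace $0$ matrices in $\Mat_n(R)$ are commutators, then $\dim R\le 2$.
\end{corollary}
\begin{proof}
  Otherwise $R$ has a prime ideal of height at least $3$, and Theorem~\ref{thm:main} applies to it.
\end{proof}

Suwama asked in \cite[Question 3.11]{Suwama} whether, over a Noetherian ring whose embedding dimensions $\dim_{R/\fm}\fm/\fm^2$ at the maximal ideals are bounded, all trace $0$ matrices of sufficiently large size are commutators. The answer is no. The ring $k[x,y,z]$ has embedding dimension $3$ at every maximal ideal, and Example~\ref{ex:polynomial} gives a trace $0$ non-commutator over it for each $n\ge 2$.

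The dimension $3$ in Theorem~\ref{thm:main} cannot be lowered to $2$. Indeed, all $2\times 2$ trace $0$ matrices over $k[x,y]$ are commutators by a theorem of Towber \cite[Theorem 1.2]{Towber68} (see also \cite[Section 7]{Stasinski16}). For larger matrices, our argument does not decide the following question, which is raised in \cite[Section 7]{Stasinski16} for Dedekind domains and in \cite[Section 3]{Suwama} for both kinds of rings.

\begin{question}
  Suppose that $R$ is a Dedekind domain or a regular local ring of dimension $2$. Can $\Mat_n(R)$ contain a trace $0$ non-commutator for some $n\ge 3$?
\end{question}

\end{document}
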